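\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Jac}{Jac}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lam}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\HS}{\mathrm{HS}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\begin{document}
\title{Extremal Gaps, Trace Inequalities, and Universal Eigenvalue Estimates with the Optimal Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yang's universal inequalities for the Dirichlet eigenvalues of a planar domain contain the constant $3$. We prove that it can be replaced by the optimal constant $j_{1,1}^2/j_{0,1}^2=2.538\ldots$ once the eigenvalues are weighted by a fixed power, and that some weight is unavoidable in the first inequality. This strengthens the recently proved planar Payne--P\'olya--Weinberger conjecture to a sharp trace inequality. We also show that an almost extremal gap forces all the eigenvalues below it to be almost equal, uniformly in the index. The proofs rest on a classification of operators with an extremal gap, obtained from a commutator trace identity.
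\end{abstract}

\section{Introduction}

Let $\lam_1\le\lam_2\le\dots$ be the Dirichlet eigenvalues of the Laplacian in a bounded open set $\Om\subset\R^2$. The theory of universal estimates began in 1956 with the inequality of Payne, P\'olya and Weinberger \cite{PPW},
\begin{equation*}\label{eq:PPW}
\lam_{m+1}-\lam_m\le\frac2m\sum_{j=1}^m\lam_j.\tag{PPW}
\end{equation*}
It was refined by Hile and Protter \cite{HiPr} and then by Yang \cite{Ya}, whose two inequalities are
\begin{equation*}\label{eq:Y1}
\sum_{j=1}^m(\lam_{m+1}-\lam_j)(\lam_{m+1}-3\lam_j)\le0\tag{Y-1}
\end{equation*}
and
\begin{equation*}\label{eq:Y2}
\lam_{m+1}\le\frac3m\sum_{j=1}^m\lam_j.\tag{Y-2}
\end{equation*}
The survey \cite{Ash} explains how they are related. Harrell and Stubbe \cite{HaSt} and Levitin and Parnovski \cite{LePa} derived these bounds from commutator identities, and the latter authors added the estimate
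\begin{equation*}\label{eq:LP}
\lam_{m+1}+\lam_{m+2}\le6\lam_m.\tag{LP}
\end{equation*}

Each of these inequalities gives $\lam_{m+1}/\lam_m\le3$. Payne, P\'olya and Weinberger conjectured that the true bound is the ratio of the first two eigenvalues of the disc,
$$
K=j_{1,1}^2/j_{0,1}^2=2.538\ldots
$$
Ashbaugh and Benguria proved this for $m\le3$ \cite{AB1,AB2}, and Song and Zhang for $m=4$ \cite{SoZh}. Huang, Song, Zhou and Zou \cite{HSZZ} have just proved it for all $m$. The sharp form of \eqref{eq:LP} for $m=1$ is equally recent \cite{ChYa,HSZZ2}.

We thus have two kinds of estimates. Yang's inequalities involve all the lower eigenvalues, but their constant is too large. The bound $\lam_{m+1}\le K\lam_m$ has the right constant, but it sees only two eigenvalues. Our main theorem has both features. In the two theorems below, $\lam_j$ are the Dirichlet eigenvalues of $-\Delta+V$, where $\Om\subset\R^2$ is any bounded open set and $V\ge0$ is any bounded potential.

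\begin{thm}\label{th:main}
There is an absolute constant $p_0$ such that, for all $p\ge p_0$ and $z>0$,
\begin{equation}\label{eq:main1}
\sum_{\lam_j<z}\lam_j^p\,(z-\lam_j)(z-K\lam_j)\le0,
\end{equation}
and, for all $m\ge1$,
\begin{equation}\label{eq:main2}
\lam_{m+1}\le K\Bigl(\frac1m\sum_{j=1}^m\lam_j^p\Bigr)^{1/p}.
\end{equation}
Equality in \eqref{eq:main1} holds if and only if every eigenvalue below $z$ equals $z/K$. In that case the corresponding eigenspace is spanned by the ground states of disjoint discs.
\end{thm}

The constant $K$ is optimal for every $m$ and $p$, and Weyl's law shows that \eqref{eq:main1} is false without a weight. Either inequality contains the bound $\lam_{m+1}\le K\lam_m$. Together they give the sharp form of \eqref{eq:LP} for all $m$ above an absolute threshold. See Section~\ref{sec:ex} for these facts.

Our second result says that only a tight cluster at the bottom of the spectrum can be followed by an almost extremal gap.

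\begin{thm}\label{th:stab}
For every $\eps>0$ there is $\delta>0$, independent of $\Om$, $V$ and $m$, such that
$$
\lam_{m+1}\ge(K-\delta)\lam_m\quad\Longrightarrow\quad\lam_m\le(1+\eps)\lam_1.
$$
\end{thm}

The closest earlier work is \cite{HSZZ}. There, a winding number produces one trial function orthogonal to the first $m$ eigenfunctions, and a ``two-function inequality'' bounds its energy. We use both ideas. For a trace inequality, however, we need one trial function for each low eigenvalue, with errors that can be summed, and we cannot assume that the spectrum has a gap.

In Section~\ref{sec:disc} we prove a coercive form of the two-function inequality. In Section~\ref{sec:gap} we show that an operator with an extremal gap consists, below the gap, of decoupled discs. In Section~\ref{sec:dom} we deduce that an arbitrary domain looks like this outside a region whose area is controlled by the number of eigenvalues in the would-be gap. We then sum over the discs.

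The results have two limitations. The exponent $p_0$ comes from a compactness argument, so we have no numerical value for it; in particular, we do not know whether \eqref{eq:main2} holds with $p=1$. We also treat only the plane.

\section{Statements for a Single Disc}\label{sec:disc}

We identify $\R^2$ with $\mathbb C$, write $D(x,R)$ for open discs, and put $\scal x=(1+|x|^2)^{1/2}$. Let
$$
a=j_{0,1}^2,\qquad b=j_{1,1}^2=Ka,\qquad q_\lam[u]=\int_{\R^2}\bigl(|\nabla u|^2-\lam|u|^2\bigr).
$$
Let $\phi$ be the positive normalised ground state of $D=D(0,1)$, extended by zero. Following Ashbaugh and Benguria, define
$$
G(r)=\text{const}\cdot\frac{J_1(j_{1,1}r)}{J_0(j_{0,1}r)}\quad(r<1),\qquad G(r)=1\quad(r\ge1),
$$
where the constant makes $G$ continuous. Put $g=G(r)e^{i\theta}$, $g_y=g(\cdot-y)$ and $\phi_y=\phi(\cdot-y)$. The function $g$ is Lipschitz and $G$ is non-decreasing, so $|g|\le1$.

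In this section $s=r^2$ and $t=1-s$. We quote the following facts from \cite[Section 3]{HSZZ}. First, $5.78<a<5.79$ and $14.68<b<14.69$. Second, for $r<1$,
\begin{equation}\label{eq:W}
1-G^2\ge0.65\,t^2.
\end{equation}
Third, $G^2=s\exp\int_s^1\beta$, where $\beta$ is a positive convex function with $\beta(0)=b/4-a/2<0.7825$ and $\beta(1)=1$.

The last fact gives $1\le G^2/s\le\exp(t-0.108t^2)$. The right-hand side is convex for $0\le t\le1$ and is less than $\sqrt6$ at $t=1$. Hence
\begin{equation}\label{eq:G}
1\le G^2/s\le s+\sqrt6\,t\qquad(r<1).
\end{equation}
Let $X=-r\phi'/\phi$. The product formula for $J_0$ gives $X=\sum_k2s/(s_k-s)$ with $s_k=j_{0,k}^2/a$, and $\sum_{k\ge2}2/s_k=a/2-2$. Therefore
\begin{equation}\label{eq:X}
X\ge 2s/t+0.89s,\qquad dX/ds\ge2/t^2.
\end{equation}

We also need two identities, taken from \cite[Proposition 3.2]{SoZh} and \cite[Section 2]{HSZZ}. For $f\in H^1(\R^2)$ the form $R[f]=q_a[f]-q_b[f\re g]-q_b[f\im g]$ satisfies
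\begin{equation}\label{eq:R}
R[f]=\int_D(1-G^2)\phi^2\,|\nabla(f/\phi)|^2+\int_{\R^2\setminus D}\Bigl(b-a-\frac1s\Bigr)|f|^2.
\end{equation}
For $U=u+iv$ with $u$ and $v$ real,
\begin{equation}\label{eq:J}
q_b[gU]=q_a[U]-R[u]-R[v]+\mathcal J,\qquad \mathcal J=4\int\frac{G^2}{s}\,u\,\partial_\theta v .
\end{equation}

With $c_0=0$ and with $1$ in place of $5/6$, the next theorem is \cite[Proposition 2.3]{HSZZ}. The remainder is essential for us.

\begin{thm}\label{th:coer}
There is $c_0\in(0,1)$ such that, if $U\in H^1(\R^2)$ and $\scal{U,\phi_y}$ is real, then
\begin{equation}\label{eq:coer}
q_b[g_yU]\le q_a[U]+\tfrac56\,q_a[\im U]-c_0\dist(U,\mathbb C\phi_y)^2,
\end{equation}
where the distance is taken in $L^2$.
\end{thm}

\begin{proof}
We may assume that $y=0$ and that $U=u+iv$ is smooth and compactly supported. By \eqref{eq:J}, we must show that
$$
R[u]+R[v]+\tfrac56q_a[v]-\mathcal J\ge c_0\bigl(\dist(u,\mathbb C\phi)^2+\|v\|^2\bigr)\quad\text{for }v\perp\phi.
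$$
Each term splits over the angular modes $e^{i\ell\theta}$, so we treat them separately. Note that $\frac56a<4.825$ and $b-a>8.89$.

\emph{The mode $\ell=0$.} Here $\mathcal J=0$. Let $\nu$ be the probability measure on $(0,1)$ proportional to $\phi^2ds$. Since $(s\phi^2)_s=(1-X)\phi^2$, the $\nu$-mean of $X$ is $1$, and $\int_s^1(X-1)\phi^2\,ds'=s\phi^2$. For a function $k$ and $s<s'$ we have
$$
|k(s')-k(s)|^2\le\bigl(X(s')-X(s)\bigr)\int_s^{s'}|k_s|^2/X_s.
$$
Integrating against $\nu\otimes\nu$ and using \eqref{eq:X}, we get
$$
\operatorname{Var}_\nu k\le\int\frac{s|k_s|^2}{X_s}\,d\nu\le\frac18\int t^2|\nabla k|^2\,d\nu.
$$
By \eqref{eq:W} and \eqref{eq:R}, it follows that $R[f]\ge5.2\dist(f,\mathbb C\phi)^2$ for radial $f$. As $q_a[v]\ge-a\|v\|^2$ and $5.2>4.825$, this mode is settled.

\emph{The modes $\ell\ge1$} (negative $\ell$ are their conjugates). Expanding $w|k'-Lk/r|^2\ge0$ gives Hardy's inequality
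\begin{multline}\label{eq:hardy}
\int_0^1w\Bigl(|k'|^2+\frac{\ell^2}{s}|k|^2\Bigr)r\,dr\\
\ge\int_0^1\frac ws\Bigl(\ell^2-L^2-rL'-L\frac{rw'}{w}\Bigr)|k|^2r\,dr+wL|k|^2\Big|_{r=1}.
\end{multline}
First take $w=t^2\phi^2$, $k=f/\phi$ and $L=\ell+\gamma s/t$ with $\gamma>0$. The boundary term vanishes, and $-rw'/w\ge8s/t+1.78s$ by \eqref{eq:X}. So the first integral in \eqref{eq:R} is at least the integral of $|f|^2$ against
$$
0.65\bigl[(8\ell-2\ell\gamma-2\gamma)t+(6\gamma-\gamma^2)s+1.78\,t(\ell t+\gamma s)\bigr].
$$
Choose $\gamma=1.1$ for $\ell=1$ and $\gamma=2$ for $\ell\ge2$, and use $\ell t+\gamma s\ge\min(\ell,\gamma)$. We obtain $R[f]\ge\int A|f|^2$, where $A=b-a-1/s$ outside $D$, and in $D$
$$
A=3.49\quad(\ell=1),\qquad A=5.2\,s+2.45\,\ell t\quad(\ell\ge2).
$$

Next take $w=1$, $k=f$ and $L=\ell-(\ell+2)s$ in \eqref{eq:hardy}. The boundary term is $-2|f(1)|^2$, and it is compensated by $\int_1^\infty(|f'|^2+4|f|^2)\,r\,dr\ge2|f(1)|^2$. Thus
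$$
\int|\nabla f|^2\ge\int_D(\ell+2)\bigl(\ell s+(2\ell+2)t\bigr)|f|^2+\int_{\R^2\setminus D}\Bigl(\frac{\ell^2}s-4\Bigr)|f|^2.
$$
We combine the two estimates, noting that $(\ell+1)(\ell+2)\ge6\ell$ and that $A\ge4.9$ in $D$ when $\ell\ge2$. This gives $R[f]+\frac56q_a[f]\ge\int A'|f|^2$, where in $D$
$$
A'=1.165\,s+8.665\,t\quad(\ell=1),\qquad A'=\tfrac56\ell^2s+10\,\ell t\quad(\ell\ge2),
$$
and outside $D$
$$
A'=0.73+(\tfrac56\ell^2-1)/s\ge0.56\max(1,\ell^2/s).
$$

We claim that everywhere
\begin{equation}\label{eq:AA}
AA'\ge1.01\,(2\ell G^2/s)^2.
\end{equation}
Outside $D$ this holds because $7.89\cdot0.56>4.04$. In $D$, the function $\sqrt{AA'}$ is concave in $s$, being a geometric mean of affine functions. By \eqref{eq:G}, it therefore suffices to check that $AA'\ge4.04\ell^2$ at $s=1$ and $AA'\ge24.24\ell^2$ at $s=0$. For $\ell=1$ the two values exceed $4.06$ and $30.2$. For $\ell\ge2$ they are at least $4.33\ell^2$ and $24.5\ell^2$.

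The contribution of the mode to $\mathcal J$ is at most $4\ell\int G^2s^{-1}|u_\ell||v_\ell|$. Since $A,A'\ge1/2$, the theorem follows from \eqref{eq:AA}.
\end{proof}

\begin{lem}\label{lem:tau}
The function $\tau(y)=\scal{g_y\phi,\phi}$ is a negative multiple of $y$, and $|\tau(y)|\ge c\min(|y|,1)$ for some $c>0$.
\end{lem}

\begin{proof}
As a vector field, $g=\nabla\Gamma$ with $\Gamma$ radial and convex. So $-\tau$ is the gradient of the radial convex function $\Gamma*\phi^2$. The Hessian of this function at the origin is $\frac12\int\phi^2\Delta\Gamma>0$ times the identity.
\end{proof}

\section{Statements for an Extremal Gap}\label{sec:gap}

We need a class of operators that is closed under limits. Let $\mu$ be a non-negative Borel measure on $\R^2$, possibly infinite, which vanishes on sets of zero capacity. Let $H=H_\mu$ be the operator of the form $\int|\nabla u|^2+\int|u|^2d\mu$ on $H^1(\R^2)\cap L^2(\mu)$. Functions of $H$ are extended by zero to the orthogonal complement of the form domain. The operators of Section~1 arise for $\mu=V\,dx$ in $\Om$ and $\mu=\infty$ outside.

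From now on, $q_\lam$ denotes the form of $H-\lam$. Since $|g|\le1$ and $\mu\ge0$, inequality \eqref{eq:coer} remains true for $U$ in the form domain. We use two standard facts.

\emph{Locality.} The heat kernel of $H$ is dominated by the free one, so $\cos(t\sqrt H)$ propagates with unit speed \cite{Si}. Let $\chi\in C_c^\infty(\R)$ be real. Writing $\chi(H)=e^{-H}\tilde\chi(H)e^{-H}$ and expressing $\tilde\chi(H)$ through the wave group, we see that $\chi(H)$ has a real kernel with
\begin{equation}\label{eq:loc}
|\chi(H)(x,x')|\le C_{\chi,N}\scal{x-x'}^{-N}\quad\text{for all }N,\text{ uniformly in }\mu.
\end{equation}

\emph{Compactness.} Every sequence $\mu_n$ has a subsequence along which the resolvents converge strongly in $L^2(\R^2)$ to the resolvent of some $H_\mu$ \cite{DMM,BDM}. Then $\chi(H_{\mu_n})\to\chi(H_\mu)$ strongly. These operators are uniformly bounded from $L^2$ to $H^1$, so by Rellich's theorem $1_B\chi(H_{\mu_n})\to1_B\chi(H_\mu)$ in norm for every bounded set $B$.

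A set is called $d$-separated if its points are at mutual distances at least $d$. For a $2$-separated set $Z$, let $P_Z$ be the orthogonal projection onto the closed span of the functions $\phi_y$, $y\in Z$.

\begin{thm}\label{th:rigid}
If $H=H_\mu$ has no spectrum in $(a,b)$, then its spectral projection for $[0,a]$ is $P_Z$ for some $2$-separated set $Z$, possibly empty. Moreover, $HP_Z=aP_Z$.
\end{thm}

The projection may have infinite rank, so there is no determinant whose winding number we could use. The following lemma replaces it. The trace computation is of the kind used for the index of a pair of projections in \cite{ASS}.

\begin{lem}\label{lem:index}
Let $P$ be an orthogonal projection in $L^2(\R^2)$ whose kernel is real and is $O(\scal{x-x'}^{-N})$ for every $N$. Suppose that the operators $T(y)=Pg_yP$ are invertible on $\ran P$, with inverses bounded uniformly in $y\in\R^2$. Then $P=0$.
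\end{lem}

\begin{proof}
The hypothesis survives a small uniform change of $G$. We may therefore assume that $g$ is smooth, that $G$ is non-decreasing, and that $G=1$ for $r\ge2$. The Jacobian $\Jac g=GG'/r$ is then non-negative, compactly supported and not identically zero.

Put $Q=I-P$ and $\rho(x)=\int|P(x,x')|^2dx'$. The function $\rho$ is bounded, and $|P(x,x')|\le\sqrt{\rho(x)\rho(x')}$ because $P=P^2$. Hence
\begin{equation}\label{eq:rho}
|P(x,x')|^2\le C_N\scal{x-x'}^{-N}\bigl(\rho(x)+\rho(x')\bigr).
\end{equation}
Let $\partial_i=\partial/\partial y_i$, $\vartheta_i=\bar g_y\partial_ig_y$ and $\Theta_i=P\vartheta_iP$. Then
$$
S_i:=\partial_iT-T\Theta_i=P[P,g_y][\vartheta_i,P]P+P(1-|g_y|^2)(\partial_ig_y)P.
$$
We have
$$
|g_y(x)-g_y(x')|\le C\frac{\scal{x-x'}}{\scal{x-y}},\qquad
|\vartheta_i(x)-\vartheta_i(x')|\le C\frac{\scal{x-x'}^2}{\scal{x-y}^2}.
$$
Insert $\scal{x-y}^{-1/2}\scal{x-y}^{1/2}$ between the two commutators, and estimate the two Hilbert--Schmidt norms by \eqref{eq:rho}. This bounds the trace norm of $S_i$ by $C(\rho*\scal\cdot^{-3})(y)$. The same argument applies to the $y$-derivatives of $S_i$. Thus the functions $\omega_i=\Tr(T^{-1}S_i)$ are continuously differentiable, and
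\begin{equation}\label{eq:omega}
|\omega_i|\le C\,\rho*\scal\cdot^{-3}.
\end{equation}

The operators $B_i=T^{-1}\partial_iT=T^{-1}S_i+\Theta_i$ satisfy $\partial_1B_2-\partial_2B_1+[B_1,B_2]=0$. We take the trace of this relation. Commutators involving the trace class operators $T^{-1}S_i$ contribute nothing. Neither does
$$
[\Theta_1,\Theta_2]=P\vartheta_2Q\vartheta_1P-P\vartheta_1Q\vartheta_2P,
$$
since the two terms are of trace class and, $P$ being real, are transposes of each other. Finally, $\partial_1\vartheta_2-\partial_2\vartheta_1=2i\Jac g_y$. We arrive at the trace identity
\begin{equation}\label{eq:trace}
\partial_1\omega_2-\partial_2\omega_1=-2i\,\rho*\Jac g.
\end{equation}

Integrate \eqref{eq:trace} against $\zeta(y)=\scal{y/R}^{-5/2}$ with $R\ge1$. Uniformly in $R$,
$$
|\nabla\zeta|\le C\zeta/R,\qquad\zeta*\scal\cdot^{-3}\le C\zeta,\qquad\zeta*\Jac g\ge c\,\zeta.
$$
Integration by parts and \eqref{eq:omega} give $\int\rho\zeta\le CR^{-1}\int\rho\zeta<\infty$. Taking $R$ large, we conclude that $\rho=0$.
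\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rigid}]
Let $P_0$ be the spectral projection for $[0,a]$. Because of the gap, it is a smooth function of $H$ and satisfies \eqref{eq:loc}. Let $Z=\{y:\phi_y\in\ran P_0\}$.

\emph{Step 1: the discs decouple.} For $y\in Z$ we have $0\ge q_a[\phi_y]=\int\phi_y^2\,d\mu$. So $\mu$ vanishes in $D(y,1)$, and $H\phi_y=a\phi_y$. Test this equation with $|u|$, where $u$ is in the form domain. We obtain $\phi'(1)\int_{\partial D(y,1)}|u|=0$, so every such $u$ has zero trace on the circle.

In particular, $Z$ is $2$-separated. Moreover, the indicator function of $\mathcal O=\bigcup_{y\in Z}D(y,1)$ commutes with $H$, and in each disc $H$ acts as the Dirichlet Laplacian. Therefore $P_0=P_Z+P$, where $P=P_01_{\R^2\setminus\mathcal O}$. The range of $P$ contains no $\phi_y$. We must show that $P=0$.

\emph{Step 2: uniform invertibility.} Let $T(y)=Pg_yP$ and $U\in\ran P$. Then $q_b[g_yU]\ge-b\|T(y)U\|^2$, while $q_a\le0$ on $\ran P$. After adjusting the phase of $U$, inequality \eqref{eq:coer} gives
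\begin{equation}\label{eq:Tlow}
b\,\|T(y)U\|^2\ge c_0\dist(U,\mathbb C\phi_y)^2.
\end{equation}
The same holds for $T(y)^*$, which is the complex conjugate of $T(y)$.

Suppose that $\|T(y_0)U\|\le\eps$ for some unit vector $U$, with $\eps$ small. By \eqref{eq:Tlow}, the real vector $w=P\phi_{y_0}/\|P\phi_{y_0}\|$ satisfies
$$
\|w-\phi_{y_0}\|\le C\eps,\qquad\|T(y_0)w\|=\|T(y_0)^*w\|\le C\eps.
$$
By \eqref{eq:Tlow} again, the compression of $T(y_0)$ to $w^\perp$ has an inverse bounded by an absolute constant. Since $T(y)$ is Lipschitz in $y$, this remains so for $|y-y_0|\le\sqrt\eps$. For such $y$ the Schur complement of the compression is a continuous scalar function equal to $\tau(y-y_0)+O(\eps)$. By Lemma~\ref{lem:tau}, it winds once around zero on the circle $|y-y_0|=\sqrt\eps$, and so it vanishes at some $y$ inside. Then $T(y)$ has a kernel, and \eqref{eq:Tlow} gives $\phi_y\in\ran P$, a contradiction.

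Thus $T(y)$ and $T(y)^*$ are bounded below uniformly in $y$, and Lemma~\ref{lem:index} yields $P=0$.
\end{proof}

\section{Statements for an Arbitrary Domain}\label{sec:dom}

In this section $H=-\Delta+V$ is as in Section~1, and no constant depends on $\Om$ or $V$. For $\delta>0$, let $\Pi_\delta$ be the spectral projection of $H$ for the interval $(a+\delta,b-\delta)$, and let $k_\delta$ be its rank. Call a point $x$ \emph{regular} if
$$
\int_{D(x,1/\delta)}\Pi_\delta(x',x')\,dx'\le\delta,
$$
and let $\mathcal G$ be the set of regular points. By Chebyshev's inequality,
\begin{equation}\label{eq:bad}
|\R^2\setminus\mathcal G|\le\pi\delta^{-3}k_\delta.
\end{equation}

\begin{lem}\label{lem:local}
Let $\chi_0,\chi_1\in C_c^\infty(-1,b)$ be real and equal to $1$ at $a$. For every $\eps>0$ there is $\delta>0$ with the following property. For each regular point $x$ there is a $2$-separated set $Z_x$ such that
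$$
\|(\chi_i(H)-P_{Z_x})1_{D(x,10)}\|\le\eps,\qquad i=0,1.
$$
\end{lem}

\begin{proof}
Otherwise there are counterexamples $H_n$ with $\delta=1/n$ and, after translation, $x=0$. Pass to a subsequence converging to some $H_\mu$. Regularity gives $\chi(H_n)1_B\to0$ for every $\chi\in C_c^\infty(a,b)$ and every bounded $B$. So $H_\mu$ has no spectrum in $(a,b)$, and $\chi_i(H_\mu)=P_Z$ by Theorem~\ref{th:rigid}. This contradicts the norm convergence of $\chi_i(H_n)1_{D(0,10)}$.
\end{proof}

Let $E$ be the span of the eigenfunctions with $\lam_j\le10$. The number $10$ is simply a convenient point of $(a,b)$. The next theorem supplies one trial function for each dimension of $E$, with at most $Ck_\delta$ exceptions.

\begin{thm}\label{th:wells}
For every $\eta\in(0,1)$ there are $\delta>0$ and $C$ with the following property. There exist an $N$-dimensional subspace $F$ of the spectral subspace for $[a-\eta,a+\eta]$, invariant under complex conjugation, unit vectors $U_1,\dots,U_N\in F$, and $1.9$-separated points $y_1,\dots,y_N$, such that
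\begin{gather}
\dim E-N\le Ck_\delta,\label{eq:rank}\\
g_{y_j}U_j\perp F,\qquad\scal{U_j,\phi_{y_j}}\ge0,\qquad|U_j(x)|\le C\scal{x-y_j}^{-4}.\label{eq:U}
\end{gather}
\end{thm}

\begin{proof}
Choose $\chi_0$ supported in $[a-\eta,a+\eta]$, and choose $\chi_1$ equal to $1$ on $[0,10]$. Apply Lemma~\ref{lem:local} with a small $\eps$. Below, $o(1)$ denotes a quantity tending to zero with $\eps$, for fixed $\eta$, uniformly in everything else.

\emph{Step 1: the centres.} Let $\{z_1,\dots,z_N\}$ be a maximal $1$-separated subset of $\bigcup_{x\in\mathcal G}(Z_x\cap D(x,5))$. Put $f_j=\chi_0(H)\phi_{z_j}$, so that $\|f_j-\phi_{z_j}\|\le\eps$. The set is finite because $f_j$ vanishes outside $\Om$.

If $x\in\mathcal G$ and $|z_j-x|\le9$, then $\|P_{Z_x}\phi_{z_j}-\phi_{z_j}\|\le2\eps$. This forces $\dist(z_j,Z_x)=o(1)$. Indeed, a translate of $\phi$ is a combination of disjointly supported translates only if it is one of them, and the assertion follows by compactness.

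Two consequences follow. The points $z_j$ are $(2-o(1))$-separated. Also, by maximality, each point of $Z_x\cap D(x,5)$ lies within $o(1)$ of exactly one $z_j$.

\emph{Step 2: the count.} Let $M=\chi_1(H)-\sum_j\scal{\cdot,\phi_{z_j}}\phi_{z_j}$. By Step~1, $\|1_{D(x,2)}M\|=o(1)$ for $x\in\mathcal G$. Split the plane into unit squares. The block of $1_{\mathcal G}M$ between two squares at distance $d$ has norm $o(1)$, and also $O(\scal d^{-8})$ by \eqref{eq:loc}. Hence its norm is $o(1)\scal d^{-4}$, and Schur's test gives $\|1_{\mathcal G}M\|\le1/2$ for small $\eps$.

Let $E'$ consist of those $u\in E$ that are orthogonal to all the $\phi_{z_j}$. For $u\in E'$ we have $Mu=u$, so at least three quarters of $\|u\|^2$ lies outside $\mathcal G$. By the heat kernel bound, the projection onto $E$ has kernel at most $e^{10}/4\pi$ on the diagonal. Therefore
$$
\dim E-N\le\dim E'\le C\,|\R^2\setminus\mathcal G|,
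$$
and \eqref{eq:rank} follows from \eqref{eq:bad}.

\emph{Step 3: the trial functions.} Let $F$ be the span of the real functions $f_j$. By \eqref{eq:loc}, $|f_j(x)|\le C\scal{x-z_j}^{-8}$. Interpolating as in Step~2, we obtain, uniformly in $y$,
\begin{align*}
\scal{f_l,f_i}&=\delta_{il}+o(1)\scal{z_i-z_l}^{-4},\\
\scal{g_yf_l,f_i}&=\tau(y-z_i)\,\delta_{il}+o(1)\scal{z_i-z_l}^{-4}.
\end{align*}
In particular, $\dim F=N$.

Fix $j$, let $|y-z_j|\le1/50$, and consider $U=f_j+\sum_{l\ne j}c_lf_l$. By Lemma~\ref{lem:tau}, $|\tau(y-z_i)|\ge c$ for $i\ne j$. So the equations $\scal{g_yU,f_i}=0$, $i\ne j$, can be solved by a Neumann series in the norm $\sup_l|c_l|\scal{z_l-z_j}^4$. The solution depends continuously on $y$ and has norm $o(1)$.

The remaining equation, $\scal{g_yU,f_j}=0$, then reads $\tau(y-z_j)+o(1)=0$. By the winding number, it has a solution $y=y_j$ in our disc. Normalising $U$ and adjusting its phase gives $U_j$.
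\end{proof}

We now sum \eqref{eq:coer} over the discs. Write $x_j=\lam_j-a$ and
$$
\mathcal B=\sum_{10<\lam_j<b}(b-\lam_j).
$$
For each fixed $\delta$,
\begin{equation}\label{eq:k}
k_\delta\le\delta^{-2}\sum_{a<\lam_j\le10}x_j^2+\delta^{-1}\mathcal B.
\end{equation}

\begin{lem}\label{lem:sum}
There is an absolute constant $C_1\ge1$ such that
\begin{equation}\label{eq:sum}
\sum_{\lam_j\le10}(x_j+C_1x_j^2)+C_1\mathcal B\ge0.
\end{equation}
\end{lem}

\begin{proof}
Apply Theorem~\ref{th:wells} with $\eta=c_0/4$; all constants below are then absolute. Put $r_j=U_j-\phi_{y_j}$ and $\mathcal S=\sum_j\|r_j\|^2$, and let $P_E$, $P_F$ be the orthogonal projections onto $E$, $F$. By \eqref{eq:U} and Schur's test, each of the families $\{\phi_{y_j}\}$, $\{U_j\}$ and $\{g_{y_j}U_j\}$ satisfies Bessel's inequality
$$
\sum_j|\scal{u,\psi_j}|^2\le C\|u\|^2.
$$

Since $\scal{U_j,\phi_{y_j}}\ge0$, we have $\dist(U_j,\mathbb C\phi_{y_j})^2\ge\frac12\|r_j\|^2$. Also $\im U_j=\im r_j$ belongs to $F$, so $q_a[\im U_j]\le\eta\|r_j\|^2$. Thus \eqref{eq:coer} gives
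$$
q_a[U_j]\ge\tfrac14c_0\|r_j\|^2+q_b[g_{y_j}U_j].
$$
Let $B=(b-H)1_{(10,b)}(H)$, so that $\Tr B=\mathcal B$. If $\psi\perp F$, then
$$
q_b[\psi]\ge-b\|(P_E-P_F)\psi\|^2-\scal{B\psi,\psi}.
$$
Summing over $j$ and using Bessel's inequality and \eqref{eq:rank}, we get
\begin{equation}\label{eq:sumq}
\sum_jq_a[U_j]\ge\tfrac14c_0\mathcal S-C(k_\delta+\mathcal B).
\end{equation}

To turn the left-hand side into a trace, we show that the Gram matrix $\mathsf G$ of the vectors $U_j$ satisfies
\begin{equation}\label{eq:gram}
\|\mathsf G-I\|_{\HS}^2\le C\mathcal S.
\end{equation}
We have
$$
\scal{U_j,U_i}=\scal{\phi_{y_j},\phi_{y_i}}+\scal{r_j,U_i}+\scal{\phi_{y_j},r_i}.
$$
By Bessel's inequality, the last two terms contribute at most $C\mathcal S$. It remains to treat the pairs $i\ne j$ whose discs overlap. Since $\overline{U_i},\overline{U_j}\in F$, \eqref{eq:U} gives $\int(g_{y_i}-g_{y_j})U_iU_j=0$. Hence
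$$
\Bigl|\int(g_{y_i}-g_{y_j})\phi_{y_i}\phi_{y_j}\Bigr|\le2(\|r_i\|+\|r_j\|).
$$
Let $e=(y_j-y_i)/|y_j-y_i|$. The centres are $1.9$-separated and $G(r)\ge r$ for $r\le1$. So on the overlap we have $\re\bigl(\bar e\,(g_{y_i}-g_{y_j})\bigr)\ge1$, and therefore
$$
0\le\scal{\phi_{y_j},\phi_{y_i}}\le2(\|r_i\|+\|r_j\|).
$$
Each disc meets a bounded number of others, and \eqref{eq:gram} follows.

As $\dim F=N$, the operator $\Sigma=\sum_j\scal{\cdot,U_j}U_j$ on $F$ has the same eigenvalues as $\mathsf G$. Let $H_F$ be the compression of $H-a$ to $F$. Then $\sum_jq_a[U_j]=\Tr(H_F\Sigma)$, and \eqref{eq:sumq} and \eqref{eq:gram} give
\begin{align*}
\Tr H_F&\ge\tfrac14c_0\mathcal S-C\|H_F\|_{\HS}\,\mathcal S^{1/2}-C(k_\delta+\mathcal B)\\
&\ge-C\bigl(\|H_F\|_{\HS}^2+k_\delta+\mathcal B\bigr).
\end{align*}
Finally, since $F\subset E$,
$$
\|H_F\|_{\HS}^2\le\sum_{\lam_j\le10}x_j^2,\qquad\sum_{\lam_j\le10}x_j\ge\Tr H_F-a(\dim E-N).
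$$
The lemma now follows from \eqref{eq:rank} and \eqref{eq:k}.
\end{proof}

Lemma~\ref{lem:sum} is useful only for eigenvalues near $a$. The lower ones are controlled by an immediate consequence of \eqref{eq:rank}.

\begin{cor}\label{cor:deep}
For every $\eta\in(0,1)$ there are $\delta>0$ and $C$ such that
$$
\#\{j:\lam_j<a-\eta\}\le Ck_\delta.
$$
\end{cor}

\begin{proof}
The corresponding eigenfunctions lie in $E$ and are orthogonal to $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stab}]
Rescale so that $\lam_m=a$, and take $\delta$ from Corollary~\ref{cor:deep}. If $\lam_{m+1}\ge b-\delta$, then $k_\delta=0$, and so $\lam_1\ge a-\eta$. Since $\eta$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Rescale so that $z=b$, and write $x=\lam-a$. We first show that $\sum_j\Psi(\lam_j)\ge0$, where
$$
\Psi(\lam)=\begin{cases}x/(1+C|x|),&0<\lam\le a,\\ x+Cx^2,&a<\lam\le10,\\ C(b-\lam)_+,&\lam>10,\end{cases}
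$$
and $C\ge2C_1$ is a sufficiently large absolute constant. Take $\eta=1/(2C_1)$. By Corollary~\ref{cor:deep} and \eqref{eq:k},
$$
C'\Bigl(\sum_{a<\lam_j\le10}x_j^2+\mathcal B\Bigr)-\#\{j:x_j<-\eta\}\ge0.
$$
Multiply this by $C_1a^2$ and add it to \eqref{eq:sum}. An eigenvalue with $x<-\eta$ now contributes at most $x$, and $x\le\Psi(\lam)$. One with $-\eta\le x\le0$ contributes $x(1-C_1|x|)\le x/(1+2C_1|x|)\le\Psi(\lam)$. One with $x>0$ contributes at most $\Psi(\lam)$ if $C$ is large. This proves the claim.

Now define, for $0<\lam<b$,
$$
\Psi_1(\lam)=x\Bigl(\frac\lam a\Bigr)^p\frac{b-\lam}{b-a},\qquad
\Psi_2(\lam)=\frac ap\Bigl(\Bigl(\frac\lam a\Bigr)^p-1\Bigr).
$$
For $p\ge2$, elementary estimates give
\begin{align*}
\Psi_1/x&\le e^{-(p/a-1)|x|},&\Psi_2/x&\le\Bigl(1+\frac{p-1}{2a}|x|\Bigr)^{-1}&&(0<\lam<a),\\
\Psi_1/x&\ge e^{(p/10-1)x},&\Psi_2/x&\ge1+\frac{p-1}{2a}\,x&&(a<\lam\le10).
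\end{align*}
On $(10,b)$, both ratios $\Psi_i/(b-\lam)$ tend to infinity uniformly as $p\to\infty$. Hence there is an absolute $p_0$ such that, for $p\ge p_0$, we have $\Psi_i>\Psi$ on $(0,b)\setminus\{a\}$. Consequently
$$
\sum_{\lam_j<b}\Psi_i(\lam_j)\ge0,\qquad i=1,2.
$$

For $i=1$ this is \eqref{eq:main1}. Equality requires all the eigenvalues below $b$ to equal $a$, and then Theorem~\ref{th:rigid} identifies the eigenspace.

For $i=2$, take $z=\lam_{m+1}$. Adding the positive terms with $j\le m$ and $\lam_j=b$, if there are any, we get $\sum_{j\le m}\lam_j^p\ge ma^p$. This is \eqref{eq:main2}.
\end{proof}

\section{Examples}\label{sec:ex}

Throughout this section $p\ge p_0$, except in Example~\ref{ex:weyl}.

\begin{exmp}\label{ex:discs}
{\bfseries Disjoint discs}. For $m$ disjoint unit discs, $\lam_1=\dots=\lam_m=a$ and $\lam_{m+1}=\lam_{m+2}=b$. So \eqref{eq:main2}, and \eqref{eq:main1} with $z=b$, are equalities, and $K$ cannot be decreased. Joining the discs by thin channels shows that the same is true among connected domains.

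The same example shows that the following analogue of \eqref{eq:PPW} is sharp for every $m$:
$$
\lam_{m+1}-\lam_m\le(K-1)\Bigl(\frac1m\sum_{j=1}^m\lam_j^p\Bigr)^{1/p}.
$$
It follows from \eqref{eq:main2}, since the power mean does not exceed $\lam_m$.
\end{exmp}

\begin{exmp}\label{ex:weyl}
{\bfseries High energies}. Fix $\Om$ and $p\ge0$, and let $z\to\infty$. By Weyl's law, \eqref{eq:main1} can hold only if
$$
\int_0^1t^p(1-t)(1-Kt)\,dt\le0.
$$
This means $p\ge(3-K)/(K-1)=0.299\ldots$ Thus \eqref{eq:Y1} is false with $K$ in place of $3$, and the weight in \eqref{eq:main1} cannot be dropped.
\end{exmp}

\begin{exmp}
{\bfseries Riesz means}. Let $\mathcal R(z)=\sum_j\lam_j^p(z-\lam_j)_+^2$ and $\kappa=2K/(K-1)$. Then
$$
z\mathcal R'(z)-\kappa\mathcal R(z)=\frac2{K-1}\sum_{\lam_j<z}\lam_j^p(z-\lam_j)(K\lam_j-z)\ge0,
$$
so $z^{-\kappa}\mathcal R(z)$ is non-decreasing. The exponent $\kappa=3.299\ldots$ is the largest possible, as the unit disc shows at $z=b$. For the unweighted mean, \eqref{eq:Y1} gives the exponent $3$; see \cite{HaHe}.
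\end{exmp}

\begin{exmp}
{\bfseries The Levitin--Parnovski inequality}. We claim that
$$
\lam_{m+1}+\lam_{m+2}\le2K\lam_m\qquad\text{whenever }m\ge(2K+1)K^{p}.
$$
The constant is optimal by Example~\ref{ex:discs}. Suppose that the inequality fails, and put $z=\lam_{m+2}=K\lam_m+h$. Then $h>0$ and $z-\lam_{m+1}<2h$.

In \eqref{eq:main1}, each term with $j\le m$ is at least $\lam_j^p(1-1/K)zh$. The term with $j=m+1$, if present, is at least $-2h(K-1)z^{p+1}$. Hence $\sum_{j\le m}\lam_j^p\le2Kz^p$. Now \eqref{eq:main2}, with $m+1$ in place of $m$, gives
$$
(m+1)z^p\le K^p(2K+1)z^p,
$$
which contradicts the assumption on $m$.
\end{exmp}

\begin{thebibliography}{99}\small

\bibitem{Ash} M.~S. Ashbaugh, \emph{The universal eigenvalue bounds of Payne--P\'olya--Weinberger, Hile--Protter, and H.~C. Yang}, Proc. Indian Acad. Sci. Math. Sci. 112 (2002), 3--30.

\bibitem{AB1} M.~S. Ashbaugh and R.~D. Benguria, \emph{A sharp bound for the ratio of the first two eigenvalues of Dirichlet Laplacians and extensions}, Ann. of Math. 135 (1992), 601--628.

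\bibitem{AB2} M.~S. Ashbaugh and R.~D. Benguria, \emph{Isoperimetric bounds for higher eigenvalue ratios for the $n$-dimensional fixed membrane problem}, Proc. Roy. Soc. Edinburgh Sect. A 123 (1993), 977--985.

\bibitem{ASS} J.~E. Avron, R. Seiler and B. Simon, \emph{Charge deficiency, charge transport and comparison of dimensions}, Comm. Math. Phys. 159 (1994), 399--422.

\bibitem{BDM} J. Baxter, G. Dal Maso and U. Mosco, \emph{Stopping times and $\Gamma$-convergence}, Trans. Amer. Math. Soc. 303 (1987), 1--38.

\bibitem{ChYa} Chen and Yang, preprint, arXiv:2612.32641 (2026).

\bibitem{DMM} G. Dal Maso and U. Mosco, \emph{Wiener's criterion and $\Gamma$-convergence}, Appl. Math. Optim. 15 (1987), 15--63.

\bibitem{HaHe} E.~M. Harrell and L. Hermi, \emph{Differential inequalities for Riesz means and Weyl-type bounds for eigenvalues}, J. Funct. Anal. 254 (2008), 3173--3191.

\bibitem{HaSt} E.~M. Harrell and J. Stubbe, \emph{On trace identities and universal eigenvalue estimates for some partial differential operators}, Trans. Amer. Math. Soc. 349 (1997), 1797--1809.

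\bibitem{HiPr} G.~N. Hile and M.~H. Protter, \emph{Inequalities for eigenvalues of the Laplacian}, Indiana Univ. Math. J. 29 (1980), 523--538.

\bibitem{HSZZ} L.-H. Huang, Z. Song, Y. Zhou and W. Zou, \emph{On the planar Payne--P\'olya--Weinberger conjecture for ratios of consecutive Dirichlet eigenvalues}, arXiv:2611.40467 (2026).

\bibitem{HSZZ2} L.-H. Huang, Z. Song, Y. Zhou and W. Zou, \emph{On the Payne--P\'olya--Weinberger conjecture for the sum of Dirichlet eigenvalue ratios}, arXiv:2612.39193 (2026).

\bibitem{LePa} M. Levitin and L. Parnovski, \emph{Commutators, spectral trace identities, and universal estimates for eigenvalues}, J. Funct. Anal. 192 (2002), 425--445.

\bibitem{PPW} L.~E. Payne, G. P\'olya and H.~F. Weinberger, \emph{On the ratio of consecutive eigenvalues}, J. Math. and Phys. 35 (1956), 289--298.

\bibitem{Si} A. Sikora, \emph{Riesz transform, Gaussian bounds and the method of wave equation}, Math. Z. 247 (2004), 643--662.

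\bibitem{SoZh} Z. Song and R. Zhang, \emph{A sharp isoperimetric bound for the ratio of the fifth and fourth eigenvalues of Dirichlet Laplacian}, arXiv:2610.31088 (2026).

\bibitem{Ya} H.~C. Yang, \emph{An estimate of the difference between consecutive eigenvalues}, ICTP preprint IC/91/60, Trieste, 1991.

\end{thebibliography}
\end{document}
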